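\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bd}{\boldsymbol{\delta}}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title[Critical Ising model on random graphs]{Critical behavior of the quenched Ising model on random graphs with general degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ising model; Configuration model; Power-law degrees; Critical window; Quenched measure}
\subjclass[2020]{05C80; 60F05; 82B20; 82B27}

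\begin{document}

\begin{abstract}
We determine the scaling limit of the total spin of the quenched Ising model on the configuration model with finite-variance degrees, throughout the critical window. Such a limit was known for random regular and Erd\H{o}s--R\'enyi graphs, where the scale is $n^{3/4}$. For power-law degrees with exponent $\tau\in(3,5)$, we prove that the scale is $n^{(\tau-2)/(\tau-1)}$. The limit density is then an infinite product over the vertices of largest degree, with tails $\exp(-c|x|^{\tau-1})$. We also characterize when the quenched and annealed limits agree. Finally, the critical Fortuin--Kasteleyn clusters have a further transition: one cluster dominates if $\tau\geq4$, while arbitrarily many have comparable size if $\tau<4$.
\end{abstract}
\maketitle

\section{Introduction}
The Ising model on a sparse random graph is a basic example of a phase transition whose universality class depends on the environment. Let $G$ be a random multigraph on $\{1,\dots,n\}$. For $\sigma\in\Omega_n=\{+1,-1\}^n$, put
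\[
H(\sigma)=-\beta\sum_{uv\in E(G)}\sigma_u\sigma_v,\qquad Z_n=\sum_{\sigma}e^{-H(\sigma)},\qquad S_n=\sigma_1+\dots+\sigma_n .
\]
The \emph{quenched} and \emph{annealed} measures are
\[
\mu_G(\sigma)=\frac{e^{-H(\sigma)}}{Z_n},\qquad \mu_n^{\an}(\sigma)=\frac{\E e^{-H(\sigma)}}{\E Z_n},
\]
where $\E$ averages over the graph.

Suppose that $G$ is a configuration model with asymptotic degree $D$, and let $\nu=\E[D(D-1)]/\E D$. The quenched thermodynamic limits were found in \cite{DM,DGH1}, and the critical point is given by $\tanh\beta_c=1/\nu$. At $\beta_c$, a small field $B$ produces a magnetization of order $B^{1/\bd}$. Here $\bd=3$ if $\E D^4<\infty$, and $\bd=\tau-2$ if $\PP(D>t)\asymp t^{1-\tau}$ with $\tau\in(3,5)$. These values were predicted in \cite{DGM,LVVZ} and proved in \cite{DGH2}.

Those results concern the infinite-volume limit. The corresponding prediction for a finite graph, discussed in \cite{DGGHP,C}, is that at $\beta_c$ the variable $S_n/n^{\bd/(\bd+1)}$ has a limit whose density decays like $\exp(-c|x|^{\bd+1})$. For the Curie--Weiss model this is classical \cite{EN}. For the annealed measure it was proved by Dommers, Giardin\`a, Giberti, van der Hofstad and Prioriello on rank-one inhomogeneous random graphs \cite{DGGHP}, and by Can on random regular graphs \cite{C}. Can asked what happens on the configuration model with general degrees, and how the annealed and quenched critical behaviors compare there. The annealed pressure and critical point of that model were later found in \cite{CGGH}.

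For the quenched measure, Prodromidis and Sly \cite{PS} recently treated random regular graphs, where the limit is the quartic law of \cite{C}, and Erd\H{o}s--R\'enyi graphs, where the limit law is random. Both have $\bd=3$. To our knowledge, no quenched limit theorem at criticality was known in any other universality class. In this paper we prove one for general degrees with finite variance.

\vspace{0.2cm}
We first fix the setting. Let $G$ be the configuration model with degrees $d_1\geq\dots\geq d_n$, which depend on $n$ and have an even sum. Write
\[
s_j=\sum_v d_v^j,\qquad \ell=s_1,\qquad \nu_n=s_2/\ell-1,
\]
and let $D_n$ be the degree of a uniform vertex. We take $\beta=\beta_n$ and assume the following.
\begin{itemize}
\item[(A)] $D_n\to D$ in law, $\E D_n^2\to\E D^2\in(0,\infty)$, and $\nu>1$.
\item[(B)] For some sequence $b=b_n>0$,
\[
s_4/b^4\to\omega\in(0,\infty),\qquad \ell/b^4\to\rho,\qquad d_i/b\to c_i\quad(i\geq1).
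\]
Moreover, $\omega>\sum_ic_i^4$ or $\sum_ic_i^2=\infty$.
\item[(C)] (Critical window.) $\lambda_n:=\ell(\nu_n-\coth\beta_n)/b^2\to\lambda\in\R$.
\end{itemize}
With $b=s_4^{1/4}$, the limits in (B) always exist along a subsequence. Let $V=\E D^3/\E D-(\nu+1)^2$ be the variance of the size-biased degree. It is finite when $\rho>0$. Define
\begin{equation}\label{const}
\gamma^2=\frac{2\rho V^2}{\nu(\nu-1)},\qquad
\kappa_{\an}=\omega-\sum_ic_i^4-\rho(\nu+1)(3\nu+1),\qquad
\kappa=\kappa_{\an}+\frac32\gamma^2,
\end{equation}
with the convention $\sqrt\rho\,V=0$ if $\rho=0$. Finally, set
\begin{equation}\label{dens}
g_{\lambda,\kappa}(x)=\exp\Big(\frac{\lambda x^2}{2}-\frac{\kappa x^4}{12}\Big)\prod_{i\geq1}\cosh(c_ix)\,e^{-c_i^2x^2/2},
\qquad p_{\lambda,\kappa}=\frac{g_{\lambda,\kappa}}{\int g_{\lambda,\kappa}} .
\end{equation}
By Lemma \ref{lg} below, all the functions of this form that we use are integrable.

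\subsection{Main results} Our first result is the scaling limit of the total spin.

\begin{theo}[Scaling limit in the critical window]\label{tspin}
Assume {\rm(A)--(C)}. Let $X_n=bS_n/\ell$ and $\xi\sim N(0,\gamma^2)$.
\begin{itemize}
\item[(i)] The law of $X_n$ under $\mu_G$, viewed as a random probability measure, converges in distribution to $p_{\lambda+\xi,\kappa}(x)\,dx$. Its moments and exponential moments converge jointly with it.
\item[(ii)] The law of $X_n$ under $\mu_n^{\an}$ converges to $p_{\lambda,\kappa_{\an}}(x)\,dx$.
\end{itemize}
Part {\rm(i)} also holds for the uniform simple graph with the same degrees.
\end{theo}

For $d$-regular graphs we may take $b=dn^{1/4}$. Then $X_n=S_n/n^{3/4}$, $\gamma=0$ and $\kappa=(d-1)(d-2)/d^2$, in agreement with \cite{C,PS}. For independent degrees we obtain the following, which proves the prediction above for the quenched model.

\begin{cor}\label{ciid}
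Let the degrees be i.i.d.\ copies of $D$, with one of them increased by $1$ if the sum is odd. Suppose that $\nu>1$ and $\beta=\beta_c$. In each case below, the law of $bS_n/(n\E D)$ under $\mu_G$ converges in distribution to a law with a random density $p$. We write $N$ for a standard Gaussian variable.
\begin{itemize}
\item[(i)] If $\E D^4<\infty$, then $b=n^{1/4}$ and $p(x)\propto\exp(\sqrt v\,Nx^2/2-\kappa x^4/12)$. Here $v=\gamma^2+\E[D^2(D-1-\nu)^2]$, and $\gamma,\kappa$ are given by \eqref{const} with $\omega=\E D^4$, $\rho=\E D$ and $c_i=0$.
\item[(ii)] If $\PP(D>t)\sim Ct^{-4}$, then $b=(n\log n)^{1/4}$ and
\[p(x)\propto\exp(\sqrt C\,Nx^2/2-Cx^4/12).\]
\item[(iii)] If $\PP(D>t)\sim Ct^{-\alpha}$ with $\alpha=\tau-1\in(2,4)$, then $b=(Cn)^{1/\alpha}$ and
\[
p(x)\propto\lim_{\varepsilon\searrow0}\ \exp\Big(-\frac{\alpha\,\varepsilon^{2-\alpha}}{2(\alpha-2)}\,x^2\Big)\prod_{i:\,c_i>\varepsilon}\cosh(c_ix),
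\]
where $(c_i)$ is a Poisson process on $(0,\infty)$ with intensity $\alpha t^{-\alpha-1}dt$. Almost surely $\log p(x)\sim-A_\tau|x|^{\tau-1}$ as $|x|\to\infty$, with a deterministic $A_\tau\in(0,\infty)$.
\end{itemize}
\end{cor}

Theorem \ref{tspin} follows from a description of all bounded observables of the spins. Let $P_x$ be the measure on $\Omega_n$ under which the spins are independent and $\sigma_v$ has mean $\tanh(xd_v/b)$. Write $E_x$ for its expectation.

\begin{theo}[Mixture representation]\label{tmix}
Assume {\rm(A)--(C)}. There are functions $\xi_n$ of the graph, converging in law to $\xi\sim N(0,\gamma^2)$, such that for all deterministic $f_n:\Omega_n\to[-1,1]$,
\begin{equation}\label{mix}
\mu_G(f_n)-\int E_x[f_n]\,p_{\lambda+\xi_n,\kappa}(x)\,dx\longrightarrow0\qquad\text{in probability.}
\end{equation}
The same holds for the uniform simple graph. In the configuration model, moreover,
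\begin{equation}\label{part}
\frac{Z_n}{\E Z_n}\longrightarrow W\,\frac{\int g_{\lambda+\xi,\kappa}}{\int g_{\lambda,\kappa_{\an}}}\quad\text{in law},\qquad
W=\prod_{j\geq1}(1+\nu^{-j})^{N_j}e^{-1/(2j)}>0,
\end{equation}
where the $N_j$ are Poisson with means $\nu^j/(2j)$, independent of each other and of $\xi$.
\end{theo}

Our last result concerns the Fortuin--Kasteleyn (FK) clusters. Sample $G$, then $\sigma$ from $\mu_G$. Open each edge whose ends have equal spins independently with probability $1-e^{-2\beta}$. Let $\kC_1,\kC_2,\dots$ be the open clusters, in decreasing order of their number of vertices.

\begin{theo}[Critical clusters]\label{tfk}
Assume {\rm(A)--(C)}.
\begin{itemize}
\item[(i)] If $s_3/b^3\to\infty$, then in probability
\[
\frac{b}{\ell}|\kC_1|-|X_n|\to0\qquad\text{and}\qquad\frac{b^2}{\ell^2}\sum_{j\geq2}|\kC_j|^2\to0 .
\]
\item[(ii)] If $s_3=O(b^3)$, then $b|\kC_j|/\ell$ is tight in $(0,\infty)$ for every fixed $j$.
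\end{itemize}
\end{theo}

For power-law degrees, case (i) is $\tau\geq4$ and case (ii) is $3<\tau<4$. Case (i) includes random regular graphs, where it gives the limit law of $|\kC_1|/n^{3/4}$. For the complete graph see \cite{LL}.

\subsection{Discussion} We add some remarks on the results and their proofs.

\vspace{0.2cm}
(i) Given the degrees, the quenched limit is deterministic exactly when $\gamma=0$, and it then equals the annealed limit. This happens if $\E D_n^4\to\infty$, or if $D$ takes only one nonzero value. In all other cases the randomness of the matching shifts the critical window by a Gaussian amount comparable to its width. So the two models always have the same scale, but not always the same limit.

\vspace{0.2cm}
(ii) The densities \eqref{dens} with $\kappa=0$ and $c_i\propto i^{-1/(\tau-1)}$ appeared for the annealed rank-one model in \cite{DGGHP}. The parameters $(\kappa,\lambda,(c_i))$ play the role that the Aldous--Limic parameters \cite{AL} play for critical percolation \cite{DHLS}, with fourth powers of the degrees in place of third powers. Erd\H{o}s--R\'enyi graphs and generalized random graphs are uniform given their degrees. Theorem \ref{tspin} therefore applies to them conditionally, whenever their degrees satisfy (A)--(C).

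\vspace{0.2cm}
(iii) We do not treat degrees with infinite variance, for which $\beta_c=0$. The last condition in (B) excludes sequences in which a square-summable family of hubs carries all of $s_4$. In Theorem \ref{tfk}(ii) we find the order of the cluster sizes but not their limit law. In \eqref{mix} it is essential that $f_n$ does not depend on the graph, since neighboring spins are strongly correlated.

\vspace{0.2cm}
(iv) The proof starts from Wick's formula, a classical way to average over graphs with given degrees; see \cite{BCP,BRW} for the Ising model on regular graphs. We use it to write the annealed measure as a mixture of the measures $P_x$. In this form the hubs are treated exactly. We then compare the quenched and annealed weights of each $x$ by small subgraph conditioning \cite{RW,J1}. The idea of adding path counts to the cycle counts in that method is due to Prodromidis and Sly \cite{PS}. Here we center the paths at their ends and use only vertices of bounded degree. This is what allows us to assume just two moments.

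\vspace{0.2cm}
Section 2 contains the annealed estimates. Theorem \ref{tmix} is proved in Section 3, Theorem \ref{tspin} and Corollary \ref{ciid} in Section 4, and Theorem \ref{tfk} in Section 5. One Laplace estimate is left to the Appendix.

\section{Preliminaries}
\subsection{The configuration model}
Vertex $v$ carries $d_v$ half-edges, and $G$ is a uniform perfect matching of all $\ell$ half-edges. Its law is $\PP$. Conditioned on having no loops or multiple edges, $G$ is a uniform simple graph with these degrees. Condition (A) gives $d_1=o(\sqrt n)$. Since $\ell\leq s_4\leq d_1^2s_2$, we have
\[
\ell\asymp n,\qquad n=O(b^4),\qquad b=o(\sqrt n),\qquad d_1=O(b).
\]
Put $\theta=\tanh\beta_n$ and $k=1+1/\theta$. By (C), $\theta\to1/\nu$ and $k\to\nu+1$.

A half-edge $h$ inherits the spin $\sigma_h$ of its vertex. Define
\[
m(\sigma)=\frac1\ell\sum_vd_v\sigma_v,\qquad w(\sigma)=\prod_{\{h,h'\}\in G}(1+\theta\sigma_h\sigma_{h'}),\qquad \bar w_\theta(\sigma)=\E w(\sigma).
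\]
Then $e^{-H}=(\cosh\beta)^{\ell/2}w$. As $P_0$ is uniform,
\[\mu_G(f)=\frac{E_0[fw]}{E_0[w]},\qquad \mu_n^\an(f)=\frac{E_0[f\bar w_\theta]}{E_0[\bar w_\theta]}.\]
We also set
\[
\Lambda(\sigma)=\frac{w(\sigma)}{\bar w_\theta(\sigma)},\qquad d\PP_\sigma=\Lambda(\sigma)\,d\PP,\qquad R(\sigma,\sigma')=\E[\Lambda(\sigma)\Lambda(\sigma')].
\]
Thus $\PP_\sigma$ is a probability measure on matchings. The letters $c,C$ denote positive constants independent of $n$, and $O_p,o_p$ refer to orders in probability.

\subsection{Preliminary results}
Attach a vector $a_h\in\R^r$ to each half-edge. By Wick's formula, the sum over matchings of $\prod\langle a_h,a_{h'}\rangle$ is the mean of $\prod_h\langle a_h,Y\rangle$ for a standard Gaussian vector $Y$. This product is homogeneous of even degree $\ell$ in $Y$. Integrating out the radius, and parametrizing a half-sphere by $(1,t)/\sqrt{1+|t|^2}$, we get
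\begin{equation}\label{wick}
\E\prod_{\{h,h'\}\in G}\langle a_h,a_{h'}\rangle=M_r\int_{\R^{r-1}}\prod_h\langle a_h,(1,t)\rangle\,\frac{dt}{(1+|t|^2)^{(\ell+r)/2}},
\end{equation}
where $M_r$ depends only on $r$ and $\ell$. Taking every $a_h=(1,0,\dots,0)$ shows that $M_r\sim(\ell/2\pi)^{(r-1)/2}$. Define
\[
g_n(x)=\big(1+k\sinh^2(x/b)\big)^{-\ell/2-1}\prod_v\cosh(xd_v/b),\qquad z_n=\frac{M_2}{b\sqrt\theta}.
\]

\begin{lem}\label{lrep}
For every $f:\Omega_n\to\R$,
\begin{equation}\label{rep}
E_0[f\bar w_\theta]=z_n\int g_n(x)\,E_x\big[(1+\varepsilon_n(x,\cdot))f\big]\,dx,
\end{equation}
where $|\varepsilon_n|\leq1$ and $\max_\sigma|\varepsilon_n(x,\sigma)|\to0$ for each fixed $x$.
\end{lem}

\begin{proof}
Let $\ell_\pm$ be the number of half-edges with spin $\pm1$. Apply \eqref{wick} with $a_h=(1,\sqrt\theta\sigma_h)$ and put $y=\sqrt\theta\,t$. On $\{|y|>1\}$ substitute $y\mapsto1/y$. This gives
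\[
\bar w_\theta(\sigma)=\frac{M_2}{\sqrt\theta}\int_{-1}^1\frac{(1+y)^{\ell_+}(1-y)^{\ell_-}}{(1+y^2/\theta)^{\ell/2+1}}
\Big[1+(-1)^{\ell_-}\Big(\frac{\theta+y^2}{1+\theta y^2}\Big)^{\ell/2+1}\Big]dy .
\]
Put $y=\tanh u$ with $u=x/b$, and call the bracket $1+\varepsilon_n$. The bounds on $\varepsilon_n$ are clear. The remaining factors become $e^{u\ell m(\sigma)}(1+k\sinh^2u)^{-\ell/2-1}du$. Finally, $E_0[fe^{u\ell m}]=E_x[f]\prod_v\cosh(ud_v)$.
\end{proof}

From now on we write $g=g_{\lambda,\kappa_\an}$.

\begin{lem}\label{lg}
We have $g_n\to g$ locally uniformly and in $L^1(\R)$. For every sufficiently small $\delta>0$, the following hold.
\begin{itemize}
\item[(i)] For each $A>0$ there is $x_0$ such that $g_n(x)\leq e^{-Ax^2}$ for $x_0\leq|x|\leq\delta b$ and large $n$.
\item[(ii)] $\int_{|x|\geq\delta b}g_n\leq e^{-cn}$ for large $n$, with $c=c(\delta)>0$.
\end{itemize}
\end{lem}

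\begin{proof}
Let $\psi(z)=z^2/2-\log\cosh z$. Then $\psi(z)=z^4/12+O(z^6)$, and $\psi(z)/z^2$ increases to $1/2$ on $(0,\infty)$. We have $g_n(bu)=e^{\varphi(u)}/(1+k\sinh^2u)$, where
\[
\varphi(u)=\sum_v\log\cosh(d_vu)-\frac\ell2\log(1+k\sinh^2u).
\]
Since $s_2-\ell k=\lambda_nb^2$, Taylor expansion of the last term gives, for $|u|\leq1$,
\begin{equation}\label{taylor}
\varphi(u)=\frac{\lambda_n}2(bu)^2-\sum_v\psi(d_vu)+\frac{\ell}{12}(3k^2-2k)u^4+O(\ell u^6).
\end{equation}
Separate the $I$ largest degrees, expand $\psi$ for the others, and let $I\to\infty$. As $c_I\to0$, we get, locally uniformly in $x$,
\begin{equation}\label{Psi}
\sum_v\psi(xd_v/b)\longrightarrow\Psi(x):=\sum_i\psi(c_ix)+\Big(\omega-\sum_ic_i^4\Big)\frac{x^4}{12}.
\end{equation}
Also $3k^2-2k\to(\nu+1)(3\nu+1)$. Hence $g_n\to g$ locally uniformly.

By Jensen's inequality for the size-biased degree, and because $\nu>1$,
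\[\E D^4/\E D\geq(\nu+1)^3>(\nu+1)(3\nu+1).\]
The strict inequality survives if we keep only degrees below a large constant. So \eqref{taylor} yields $\eta>0$ such that, for small $\delta$ and large $n$,
\begin{equation}\label{upper}
\varphi(u)\leq\frac{\lambda_n}2(bu)^2-\eta\sum_v\psi(d_vu)\qquad(|u|\leq\delta).
\end{equation}
For $|x|\geq x_0$ we have $\sum_v\psi(xd_v/b)\geq(x/x_0)^2\sum_v\psi(x_0d_v/b)$. By the last condition in (B), $\Psi(x_0)/x_0^2\to\infty$ as $x_0\to\infty$. This proves (i).

Since $b^2=o(n)$, \eqref{upper} also gives $\varphi(\delta)\leq-cn$. For $u>0$ and $y=\tanh u$, concavity of $\tanh$ on $[0,\infty)$ gives
\[
\frac{\varphi'(u)}\ell\leq\tanh((\nu_n+1)u)-\frac{y+y/\theta}{1+y^2/\theta}=T(\tanh(\nu_nu))-T(y/\theta),
\]
where $T(z)=(y+z)/(1+yz)$ is increasing on $[0,\infty)$. Now $\sup_{u\geq\delta}\tanh(\nu u)/\tanh u<\nu$, while $\nu_n$ and $1/\theta$ tend to $\nu$. Thus $\varphi'\leq0$ on $[\delta,\infty)$ for large $n$. As $\varphi$ is even and $(1+k\sinh^2u)^{-1}$ is integrable, (ii) follows. Convergence in $L^1$ follows from (i) and (ii).
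\end{proof}

Lemmas \ref{lrep} and \ref{lg} imply that
\begin{equation}\label{ann}
\frac{E_0[\bar w_\theta]}{z_n}\to\int g,\qquad\Big\|\mu_n^\an-\int P_x\,p_{\lambda,\kappa_\an}(x)\,dx\Big\|_{TV}\to0 .
\end{equation}
We need one more consequence: for each $\delta>0$ and large $n$,
\begin{equation}\label{far}
E_0\big[\bar w_{\theta^2}\,\one\{|m|\geq\delta\}\big]\leq e^{-cn}.
\end{equation}
Indeed, Lemma \ref{lrep} also holds with $\theta^2$ in place of $\theta$, and this replacement only decreases $g_n$. So the left side is at most $Cz_n\int g_n(x)P_x(|m|\geq\delta)\,dx$. For $|x|\leq\delta'b$ with $\delta'$ small, we have $|E_xm|\leq\delta's_2/\ell\leq\delta/2$. Hoeffding's inequality then gives $P_x(|m|\geq\delta)\leq2e^{-\delta^2\ell^2/(8s_2)}$. Lemma \ref{lg}(ii) covers the other values of $x$.

For two configurations $\sigma,\sigma'$, let $\sigma\sigma'$ be their coordinatewise product, and put
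\[
\bm=(m_1,m_2,m_3)=(m(\sigma),m(\sigma'),m(\sigma\sigma')),\qquad Q=\sqrt\ell\,(m_3-m_1m_2).
\]
The next lemma is proved in the Appendix.

\begin{lem}\label{llap}
\begin{itemize}
\item[(i)] Fix $j$ and suppose that $m(\sigma)\to0$. The $\PP_\sigma$-probability that $j$ given disjoint pairs $\{h,h'\}$ all belong to $G$ depends on the pairs only through their spins. It equals $(1+o(1))\,\ell^{-j}\prod(1+\theta\sigma_h\sigma_{h'})$.
\item[(ii)] There is $\delta_0>0$ such that, uniformly for $|\bm|\leq\delta_0$,
\[
R(\sigma,\sigma')=\frac{1+o(1)}{\sqrt{1+\theta^2}}\exp\Big(\frac{\theta^2Q^2}{2(1+\theta^2)}+O\big(|\bm|(1+Q^2)\big)\Big).
\]
\item[(iii)] If $m_1,m_2\to0$, then $R(\sigma,\sigma')\leq e^{o(n)}\,\bar w_{\theta^2}(\sigma\sigma')$, uniformly in $m_3$.
\end{itemize}
\end{lem}

\section{Proof of Theorem \ref{tmix}}
Apply \eqref{rep} to $f\Lambda$. Since $\Lambda\geq0$ and $\E\Lambda(\sigma)=1$, Lemma \ref{lg} gives
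\begin{equation}\label{start}
\sup_{|f|\leq1}\ \E\Big|\frac{E_0[fw]}{z_n}-\int g(x)E_x[f\Lambda]\,dx\Big|\longrightarrow0 .
\end{equation}
It remains to study $E_x[f\Lambda]$ for a fixed $x\in\R$.

Put $t_v=\tanh(xd_v/b)$ and $\bar\sigma_v=\sigma_v-t_v$. Under $P_x$, the variable $b\,m(\sigma)$ has mean $xs_2/\ell+O(b^2/\ell)$ and variance $O(b^2/\ell)$. By Chebyshev's inequality there is $\eta_n\to0$ such that the set
\[
\kA=\Big\{\sigma:\ |b\,m(\sigma)-(\nu+1)x|\leq\eta_n,\quad\Big|\sum_{v:\,d_v=d}\bar\sigma_v\Big|\leq n^{2/3}\ \text{for all }d\Big\}
\]
satisfies $P_x(\kA)\to1$.

\subsection{The second moment}

\begin{prop}\label{psecond}
Let $r(x)=(1-1/\nu)^{-1/2}e^{\gamma^2x^4/4}$. For every uniformly bounded deterministic sequence $f=f_n$,
\[
\E\big(E_x[\one_\kA f\Lambda]\big)^2=r(x)\,(E_xf)^2+o(1).
\]
\end{prop}

\begin{proof}
Let $\sigma,\sigma',\sigma''$ be independent with law $P_x$, and write $E$ for their expectation. The left side equals $E[f(\sigma)f(\sigma')R^*]$, where $R^*=\one_\kA(\sigma)\one_\kA(\sigma')R(\sigma,\sigma')$.

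\emph{The overlap.} The mean of $\sqrt\ell\,m_3$ is $\ell^{-1/2}\sum_vd_vt_v^2$. The vertices of degree at most $K$ contribute $\sqrt\rho\,x^2\,\E[D^3;D\leq K]/\E D+o(1)$. By Cauchy--Schwarz the others contribute at most
\[
\frac{x^2}{b^2\sqrt\ell}\sum_{d_v>K}d_v^3\leq x^2\Big(\frac{s_4}{b^4}\cdot\frac1\ell\sum_{d_v>K}d_v^2\Big)^{1/2}.
\]
By (A), this is small for large $K$, uniformly in $n$. On $\kA\times\kA$ we have $\sqrt\ell\,m_1m_2\to\sqrt\rho(\nu+1)^2x^2$. Hence, uniformly on $\kA\times\kA$,
\begin{equation}\label{Qdec}
Q=q+\sqrt\ell\,(m_3-Em_3)+o(1),\qquad q=\sqrt\rho\,Vx^2 .
\end{equation}
The variance of $\ell^{-1/2}\sum d_vt_v\bar\sigma_v$ is at most $\ell^{-1}\sum d_v^2t_v^2=O(b^2/\ell)\to0$. Therefore
\[
Q=q+Q_0(\sigma,\sigma')+o_p(1),\qquad Q_0(\sigma,\sigma')=\ell^{-1/2}\sum_vd_v\bar\sigma_v\bar\sigma'_v .
\]

\emph{Uniform integrability of $R^*$.} We have $dP_x/dP_0\leq e^{|x|\ell/b}=e^{o(n)}$, and $\sigma\sigma'$ is uniform under $P_0\otimes P_0$. So Lemma \ref{llap}(iii) and \eqref{far} give $E[R^*;|m_3|\geq\delta]\to0$ for every $\delta>0$. When $|m_3|<\delta$ and $n$ is large, Lemma \ref{llap}(ii) gives
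\[
R^*\leq C\exp\Big(\Big(\frac1{2(\nu^2+1)}+C\delta\Big)Q^2\Big).
\]
By Hoeffding's inequality, $\sqrt\ell\,|m_3-Em_3|$ exceeds $y$ with probability at most $2e^{-y^2/(2(\nu_n+1))}$. Since $\nu^2+1>\nu+1$, \eqref{Qdec} shows that $R^*\one\{|m_3|<\delta\}$ is bounded in $L^{1+\eta}$ for small $\delta,\eta>0$. Thus $R^*$ is uniformly integrable.

\emph{Decoupling.} Given $(\sigma',\sigma'')$, the pair $(Q_0(\sigma,\sigma'),Q_0(\sigma,\sigma''))$ is a sum of independent centered vectors of size $O(d_1/\sqrt\ell)=o(1)$. The entries of its conditional covariance matrix have variances $O(s_4/\ell^2)=o(1)$. Their means are $0$ off the diagonal and $\ell^{-1}\sum d_v^2(1-t_v^2)^2\to\nu+1$ on it. By Lindeberg's theorem, the conditional law of the pair converges in probability to that of two independent copies of $Y\sim N(0,\nu+1)$.

Let $\chi$ be bounded and continuous, and put $\bar\chi=\chi-\E\chi(Y)$. Cauchy--Schwarz in $\sigma$ gives
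\[
\big|E[f(\sigma)f(\sigma')\bar\chi(Q_0)]\big|^2\leq C\,E\Big|E\big[\bar\chi(Q_0(\sigma,\sigma'))\,\bar\chi(Q_0(\sigma,\sigma''))\,\big|\,\sigma',\sigma''\big]\Big|\to0 .
\]
Hence $E[f(\sigma)f(\sigma')\chi(Q_0)]=(E_xf)^2\,\E\chi(Y)+o(1)$.

By Lemma \ref{llap}(ii), $R^*-h(Q_0)\to0$ in probability, where
\[h(y)=(1+\nu^{-2})^{-1/2}\exp\Big(\frac{(q+y)^2}{2(\nu^2+1)}\Big).\]
Take $\chi=h\wedge A$ and let $A\to\infty$, using uniform integrability. This proves the proposition, because
\[
\E h(Y)=(1-1/\nu)^{-1/2}\exp\Big(\frac{q^2}{2\nu(\nu-1)}\Big)=r(x).\qedhere
\]
\end{proof}

Put $L_x=E_x[\one_\kA\Lambda]$. Apply the proposition to $1$ and to $f-E_xf$, and note that $\E E_x[\one_{\kA^c}\Lambda]=P_x(\kA^c)\to0$. Since the sequence $f_n$ is arbitrary, we get
\begin{equation}\label{dec}
\E L_x^2\to r(x),\qquad\sup_{|f|\leq1}\E\big|E_x[f\Lambda]-L_xE_xf\big|\to0 .
\end{equation}

\subsection{Cycles and paths}
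Fix a large integer $K$ and let $\kV=\{v:d_v\leq K\}$. For $v\in\kV$ put $\phi(v)=d_v-\sum_{\kV}d_u^2/\sum_{\kV}d_u$. Then
\[
\sum_{\kV}d_v\phi(v)=0,\qquad\sum_{\kV}d_v^2\phi(v)=\sum_{\kV}d_v\phi(v)^2 .
\]
Let $V_K$ and $\nu_K$ be the limits of $\ell^{-1}\sum_\kV d_v\phi(v)^2$ and $\ell^{-1}\sum_\kV d_v(d_v-1)$. As $K\to\infty$, we have $\nu_K\nearrow\nu$, and $V_K\to V$ if $V<\infty$.

For $1\leq j\leq K$, let $C_j$ be the number of cycles of length $j$ with all vertices in $\kV$. Loops and pairs of parallel edges count as cycles of length $1$ and $2$. Let
\[
T_j=\ell^{-1/2}\sum\phi(v_0)\phi(v_j),
\]
where the sum is over unoriented self-avoiding paths $v_0\cdots v_j$ of $G$ with all vertices in $\kV$. Parallel edges give different paths.

\begin{prop}\label{ppaths}
Take any sequence $\sigma\in\kA$. Under $\PP_\sigma$, the variables $C_j,T_j$ $(j\leq K)$ converge jointly in law to independent variables, with
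\[
C_j\to\mathrm{Poi}\Big(\frac{\nu_K^j}{2j}(1+\nu^{-j})\Big),\qquad T_j\to N\big(\sqrt\rho\,x^2\nu^{-j}\upsilon_j,\ \upsilon_j\big),\qquad \upsilon_j=\tfrac12V_K^2\nu_K^{j-1}.
\]
Under $\PP$ the same holds, with limits $\mathrm{Poi}(\nu_K^j/(2j))$ and $N(0,\upsilon_j)$.
\end{prop}

\begin{proof}
We use the method of moments. Expand a product of falling factorials of the $C_j$ and powers of the $T_j$ as a sum over lists of distinct cycles and arbitrary paths. Group the terms by their \emph{shape}. This consists of the union multigraph $F$, the position in $F$ of each cycle and path of the list, and the spin $\epsilon_a$ of each vertex $a$ of $F$. There are finitely many shapes.

By Lemma \ref{llap}(i), all embeddings of a given shape into the half-edges have exactly the same probability of being present. It is $(1+o(1))\ell^{-e(F)}\prod_{aa'\in E(F)}(1+\epsilon_a\epsilon_{a'}/\nu)$. Up to a symmetry factor and the normalization of the $T_j$, the total weight of these embeddings is
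\begin{equation}\label{emb}
\sum_{(v_a)\text{ distinct}}\ \prod_a\phi_a(v_a),\qquad\phi_a(v)=\one\{v\in\kV,\ \sigma_v=\epsilon_a\}\,(d_v)_{\deg a}\,\phi(v)^{e_a}.
\end{equation}
Here $(d)_i$ is the falling factorial, and $e_a$ is the number of path ends at $a$. The functions $\phi_a$ are bounded, so $\sum_v\phi_a(v)=O(n)$.

Call $a$ a \emph{free end} if $\deg a=e_a=1$. For a free end, the centering of $\phi$ and the definition of $\kA$ give
\begin{equation}\label{free}
\sum_v\phi_a(v)=\frac{\epsilon_a}2\sum_\kV d_v\phi(v)\sigma_v=\frac{\epsilon_a}2\,\ell^{3/4}\big(\rho^{1/4}xV_K+o(1)\big).
\end{equation}
So if $F$ has $i$ free ends, the sum \eqref{emb} without the distinctness condition is $O(n^{v(F)-i/4})$. By inclusion--exclusion, the distinctness condition changes it by $O(n^{v(F)-i/4-1/2})$. Indeed, identifying two or more vertices replaces a factor of at least $n^{3/2}$ in this bound by $n$.

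Consequently, a component of $F$ with $v$ vertices, $e$ edges, $i$ free ends and $p$ paths contributes a factor $O(n^{v-e-i/4-p/2})$. If it is not a tree, the exponent is negative unless the component is a single cycle and $p=0$. If it is a tree, there are three cases.
\begin{itemize}
\item For $p=1$ we have $i=2$, and the exponent is zero.
\item For $p=2$ the exponent is negative unless $i=0$. In that case every leaf is an end of both paths, so the two paths coincide.
\item For $p\geq3$ the exponent is negative.
\end{itemize}
Hence only disjoint unions of cycles, single paths and doubled paths survive, and their contributions factorize.

Among the vertices of each degree at most $K$, the numbers with spin $+1$ and $-1$ differ by $o(n)$. Summing over the spins $\epsilon_a$, a cycle of length $j$ therefore contributes $\nu_K^j(1+\nu^{-j})/(2j)$. A doubled path of length $j$ contributes $\upsilon_j$. By \eqref{free}, a single path contributes $\frac12\sqrt\rho\,x^2V_K^2\nu_K^{j-1}\nu^{-j}$. The resulting sums are the mixed moments of the stated laws, which are determined by their moments.

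Under $\PP$ the factors $1+\epsilon_a\epsilon_{a'}/\nu$ are replaced by $1$, and the same argument applies.
\end{proof}

\subsection{Conclusion}
Define
\[
W_{n,K}=\prod_{j\leq K}(1+\nu^{-j})^{C_j}e^{-(\nu_K/\nu)^j/(2j)},\qquad
\xi_{n,K}=2\sqrt\rho\sum_{j\leq K}\nu^{-j}T_j,
\]
and $\gamma_K^2=4\rho\sum_{j\leq K}\nu^{-2j}\upsilon_j$. Then $\gamma_K\to\gamma$ as $K\to\infty$. Put
\[
\tilde L_x=W_{n,K}\exp\big(\xi_{n,K}x^2/2-\gamma_K^2x^4/8\big).
\]
By Proposition \ref{ppaths}, the limit law of $\xi_{n,K}$ is $N(0,\gamma_K^2)$ under $\PP$ and $N(\gamma_K^2x^2/2,\gamma_K^2)$ under $\PP_\sigma$. Thus $\tilde L_x$ is the likelihood ratio of the two limit laws of $((C_j),\xi_{n,K})$, evaluated at these statistics. Let $U$ be its limit in law under $\PP$. Then $\E U=1$, and
\[
\E U^2=\exp\Big(\sum_{j\leq K}\frac{\nu_K^j\nu^{-2j}}{2j}+\frac{\gamma_K^2x^4}4\Big)\longrightarrow r(x)\qquad(K\to\infty).
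\]
For $A>0$, Proposition \ref{ppaths} gives
\[\E[L_x(\tilde L_x\wedge A)]=E_x\big[\one_\kA\,\E_\sigma(\tilde L_x\wedge A)\big]\to\E[U(U\wedge A)].\]
Together with \eqref{dec}, this yields
\[
\lim_{A\to\infty}\lim_{n\to\infty}\E\big(L_x-\tilde L_x\wedge A\big)^2=r(x)-\E U^2 .
\]
Using \eqref{dec} again, we see that
\[
\sup_{|f|\leq1}\E\big|E_x[f\Lambda]-(\tilde L_x\wedge A)E_xf\big|
\]
tends to $0$ when $n$, then $A$, then $K$ tend to infinity. This quantity is at most $1+A$, and its upper limit in $n$ is at most $2$. We may therefore integrate it against $g$ and use dominated convergence. For fixed $K$ the variable $\sup_x\tilde L_x$ is tight, so the truncation at $A$ can be removed with high probability. By \eqref{start},
\begin{equation}\label{main}
\frac{E_0[fw]}{z_n}-W_{n,K}\int g(x)\,e^{\xi_{n,K}x^2/2-\gamma_K^2x^4/8}\,E_x[f]\,dx\longrightarrow0
\end{equation}
in probability as $n$ and then $K$ tend to infinity, uniformly over deterministic $|f|\leq1$.

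In the limit $n\to\infty$, the logarithm of the $j$th factor of $W_{n,K}$ has mean and variance $O(\nu^{-j})$, uniformly in $K$. The same is true for $W$. Hence $W\in(0,\infty)$ almost surely, and $(W_{n,K},\xi_{n,K},C_1,C_2)$ converges in law to $(W,\xi,N_1,N_2)$ as $n$ and then $K$ tend to infinity.

Choose $K=K_n\to\infty$ so slowly that this convergence and \eqref{main} both persist, and put $\xi_n=\xi_{n,K_n}$. By \eqref{const},
\[g(x)\,e^{\xi_nx^2/2-\gamma^2x^4/8}=g_{\lambda+\xi_n,\kappa}(x).\]
Dividing \eqref{main} by its case $f=1$ gives \eqref{mix}. The case $f=1$ and \eqref{ann} give \eqref{part}.

Finally, the expected number of loops and pairs of parallel edges that meet a vertex outside $\kV$ is $O(\ell^{-1}\sum_{d_v>K_n}d_v^2)=o(1)$. So the event that $G$ is simple agrees with $\{C_1=C_2=0\}$ up to probability $o(1)$. It has positive limiting probability and is asymptotically independent of $\xi_n$. The statement for simple graphs follows. \qed

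\section{Proof of Theorem \ref{tspin} and Corollary \ref{ciid}}
\subsection{Proof of Theorem \ref{tspin}}
Under $P_x$, the variable $X_n$ has mean $x+O(s_3/(b^2\ell))$ and variance at most $nb^2/\ell^2$. As $s_3\leq d_1s_2=O(b\ell)$, we get $X_n\to x$ in probability. Part (ii) now follows from \eqref{ann}. For bounded continuous $h$, \eqref{mix} gives
\begin{equation}\label{test}
\mu_G(h(X_n))-\int h\,p_{\lambda+\xi_n,\kappa}\longrightarrow0\qquad\text{in probability,}
\end{equation}
which is the convergence of laws in (i).

For $r>0$, Hoeffding's lemma and $|E_xX_n|\leq|x|$ give $E_xe^{r|X_n|}\leq Ce^{r|x|}$. We also have $e^{r|X_n|}\leq e^{o(n)}$ for every $\sigma$. Use the first bound for $|x|\leq\delta b$ and the second for $|x|>\delta b$. Lemmas \ref{lrep} and \ref{lg} then show that
\[
\E\Big[\frac{Z_n}{\E Z_n}\,\mu_G\big(e^{r|X_n|}\big)\Big]=\mu_n^\an\big(e^{r|X_n|}\big)=O(1).
\]
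By \eqref{part}, $\mu_G(e^{r|X_n|})$ is tight for every $r$. So \eqref{test} extends to continuous $h$ of at most exponential growth. All of this remains true after conditioning on simplicity. \qed

\subsection{Proof of Corollary \ref{ciid}}
Condition (A) holds by the law of large numbers. At $\beta_c$,
\[
\lambda_n=b^{-2}\sum_vd_v(d_v-1-\nu),
\]
which is a normalized sum of centered i.i.d.\ variables. The parity correction is negligible. We check below that the quantities in (B) and (C) converge jointly in law. By Skorokhod's representation we may then assume that they converge almost surely, and apply Theorem \ref{tspin} conditionally on the degrees.

(i) Here $d_1=o_p(n^{1/4})$, $\omega=\E D^4$ and $\rho=\E D$. The limit $\lambda$ is centered Gaussian with variance $\E[D^2(D-1-\nu)^2]$, and $\xi$ is independent of it.

(ii) Here $d_1=o_p(b)$ and $\rho=0$. Since $\E[D^4;D\leq b]\sim C\log n$, the weak law and the central limit theorem for the truncated variables give $\omega=C$ and $\lambda\sim N(0,C)$.

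(iii) Here $\rho=0$. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process. The order statistics of variables with a regularly varying tail converge jointly with their power sums \cite{LWZ}. As $\sum_v(d_v-\E D)=O_p(\sqrt n)=o_p(b^2)$, the limits are
\[
c_i=\Gamma_i^{-1/\alpha},\qquad\omega=\sum_ic_i^4,\qquad\lambda=\lim_{\varepsilon\searrow0}\Big(\sum_{c_i>\varepsilon}c_i^2-\frac{\alpha\,\varepsilon^{2-\alpha}}{\alpha-2}\Big).
\]
Since $\Gamma_i\sim i$, we have $\sum c_i^2=\infty$. Thus (B) holds with $\kappa=\gamma=0$, and \eqref{dens} is the stated density. With $\psi$ as in Lemma \ref{lg}, comparison with Riemann sums gives
\[
\sum_i\psi(c_ix)\sim A_\tau|x|^\alpha,\qquad A_\tau=\int_0^\infty\psi(t^{-1/\alpha})\,dt .
\]
The integral is finite because $2<\alpha<4$. The term $\lambda x^2/2$ is of lower order. \qed

\section{Proof of Theorem \ref{tfk}}
We use three standard facts about the FK representation on a fixed graph \cite[Chapters 1 and 3]{G}.
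\begin{itemize}
\item Given the open edges, the clusters have independent uniform signs.
\item Vertices $i$ and $j$ are in the same cluster with probability $\mu_G(\sigma_i\sigma_j)$.
\item The open edges stochastically dominate Bernoulli percolation with parameter $\theta$.
\end{itemize}
We also use a bound of Janson \cite[Section 5]{J2}. Consider a configuration model on at most $n$ vertices with degrees $d'_v$, total degree $\ell'$, and $\nu'=\sum d'_v(d'_v-1)/\ell'<1$. Then its components satisfy
\begin{equation}\label{jan}
\E\sum_\kC|\kC|^2\leq n+\frac{\ell'}{1-\nu'} .
\end{equation}

\subsection{Proof of (i)}
Let $U_\pm$ be the sum of $|\kC|^2$ over the clusters of sign $\pm1$. We first show that
\begin{equation}\label{min}
\min(U_+,U_-)=o_p(\ell^2/b^2).
\end{equation}
The joint law of $(G,\sigma)$ has density $\E Z_n/Z_n$ with respect to the law in which $\sigma\sim\mu_n^\an$ and $G\sim\PP_\sigma$. This density is tight under $\PP$, by \eqref{part}. In view of \eqref{ann} and the spin-flip symmetry, it suffices to prove $U_-=o_p(\ell^2/b^2)$ when $\sigma\sim P_x$ for a fixed $x>0$, and $G\sim\PP_\sigma$. Put $u=x/b$ and $m=m(\sigma)$. Then $m=ku+o_p(u)$ and $m^2=O_p(\ell^{-1/2})$.

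Let $\ell_\pm=\ell(1\pm m)/2$, and let $J$ be the number of edges joining opposite spins. Counting matchings gives
\[
\frac{\PP_\sigma(J=j+2)}{\PP_\sigma(J=j)}=\Big(\frac{1-\theta}{1+\theta}\Big)^2\,\frac{(\ell_+-j)(\ell_--j)}{(j+1)(j+2)} .
\]
The logarithm of this ratio decreases by at least $c/\ell$ at each step. It changes sign at $j=\ell(1-\theta)/4+O(1+\ell m^2)$. Hence $J=\ell(1-\theta)/4+O_p(\sqrt\ell)$.

Since $1-e^{-2\beta}=2\theta/(1+\theta)$, the number of open half-edges with spin $-1$ is $\ell'=\frac{2\theta}{1+\theta}(\ell_--J)+O_p(\sqrt\ell)$. It follows that
\begin{equation}\label{ellp}
\frac{\ell'}{\ell_-^2}=\frac{2\theta}\ell\Big(1+\frac{2m}k+O_p(\ell^{-1/2})\Big)=\frac{2\theta}\ell\big(1+2u+o_p(u)\big).
\end{equation}
By symmetry, given $\sigma$ and $\ell'$, these half-edges form a uniform subset of the $\ell_-$ half-edges with spin $-1$, and they are matched uniformly. So the clusters of sign $-1$ are the components of a configuration model with hypergeometric degrees $d'_v$.

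These degrees are negatively associated. Thus $\sum d'_v(d'_v-1)$ has conditional variance at most $\sum_vd_v^3=O(b^4)$. Its conditional mean is $\frac{\ell'(\ell'-1)}{\ell_-(\ell_--1)}$ times
\[
\sum_{v:\,\sigma_v=-1}d_v(d_v-1)=\frac12\sum_vd_v(d_v-1)(1-\tanh(ud_v))+O_p(b^2).
\]
Combining this with \eqref{ellp} and $\theta\nu_n=1+O(b^2/\ell)$, we obtain
\[
\nu'\leq1-\frac\theta\ell\sum_vd_v(d_v-1)\big(\tanh(ud_v)-2u\big)+o_p(u)+O_p(b^2/\ell).
\]
Vertices of degree $2$ contribute $O(u^3)$ to the right side. Since $u\to0$ and $ud_1=O(1)$, we have $\tanh(ud_v)-2u\geq c\,ud_v$ whenever $d_v\geq3$. Also $\sum_{d_v\geq3}d_v^3\geq cs_3\geq c\ell$, because $\nu>1$ forces $\PP(D\geq3)>0$. As $s_3/b^3\to\infty$, we conclude that $1-\nu'\geq cs_3/(b\ell)$ with high probability. By \eqref{jan},
\[U_-=O_p(b\ell^2/s_3)=o_p(\ell^2/b^2),\]
and \eqref{min} follows.

Now return to the original law and condition on the open edges. Put $a_j=|\kC_j|^2$ and $\Pi=\sum_{i<j}a_ia_j$. The product $U_+U_-$ is at most $\Pi$ and has conditional mean $\Pi/2$. So $U_+U_-\geq\Pi/4$ with conditional probability at least $1/3$. Since $\Pi\geq\frac12(U_++U_-)\sum_{j\geq2}a_j$, on that event
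\[
\min(U_+,U_-)\geq\frac{U_+U_-}{U_++U_-}\geq\frac18\sum_{j\geq2}a_j .
\]
Therefore \eqref{min} gives $\sum_{j\geq2}a_j=o_p(\ell^2/b^2)$. This sum is also the conditional variance of the total spin outside $\kC_1$, whose conditional mean is zero. Hence $|S_n|=|\kC_1|+o_p(\ell/b)$. \qed

\subsection{Proof of (ii)}
Given $G$, the mean of $\sum_j|\kC_j|^2$ is $\mu_G(S_n^2)$. This is $O_p(\ell^2/b^2)$ by Theorem \ref{tspin}, which gives the upper bound.

Since $\sum_{v>I}d_v^4\leq d_Is_3$, we have $\omega=\sum c_i^4$. By (B), $\sum c_i^2=\infty$, so every $c_i$ is positive. By \eqref{mix}, the probability that two fixed vertices $i\neq i'$ share a cluster tends to
\[\E\int\tanh(c_ix)\tanh(c_{i'}x)\,p_{\lambda+\xi,\kappa}(x)\,dx.\]
This is small when $i$ and $i'$ are large. So for large $I$, the vertices $I+1,\dots,I+j$ lie in distinct clusters with probability close to $1$. It remains to show that the cluster of a fixed vertex $i$ has size at least of order $\ell/b$ in probability. By stochastic domination, it is enough to do this for Bernoulli percolation with parameter $\theta$.

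Explore the cluster as follows. At first the $d_i$ half-edges of $i$ are active. At each step, pair an active half-edge with a uniform unpaired one, and open the new edge with probability $\theta$. If this adds a vertex to the cluster, its unpaired half-edges become active. Run the process for $t_0=\lfloor\varepsilon\ell/b\rfloor$ steps, where $\varepsilon\leq1$, or until no half-edge is active.

Call a vertex \emph{touched} if it is $i$ or one of its half-edges has been paired. Let $\Sigma_t$ be the sum of $d_v^2$ over the vertices touched before step $t$. For $t\leq t_0$,
\[\E\Sigma_t\leq d_i^2+2t_0s_3/\ell\leq Cb^2.\]
Let $v$ be the vertex of the partner at step $t$. The number of active half-edges changes by at least
\[
\zeta_t=-1-\one\{\text{the partner is active}\}+(d_v-1)\one\{v\text{ was untouched and the edge is open}\}.
\]
We set $\zeta_t=0$ once the process has stopped. While it runs, the conditional mean of $\zeta_t$ is at least
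\[\theta\nu_n-1-4\Sigma_t/\ell\geq-C(b^2+\Sigma_t)/\ell,\]
and its conditional second moment is at most $Cs_3/\ell\leq Cb^3/\ell$.

Thus the negative part of the compensator of $\sum_{t\leq t_0}\zeta_t$ has mean at most $C\varepsilon b$, and the martingale part has variance at most $C\varepsilon b^2$. If the process stops early, then $\sum_{t\leq t_0}\zeta_t\leq-d_i$, and $d_i\sim c_ib$. By the inequalities of Markov and Chebyshev, this has probability at most $C\varepsilon$, with $C$ depending on $i$.

Finally, each step adds a new vertex with conditional probability at least $\theta(1-\Sigma_t/\ell)$, and $\Sigma_{t_0}=o_p(\ell)$. So the cluster has at least $\theta t_0/4$ vertices with probability at least $1-C\varepsilon-o(1)$. \qed

\section{Appendix: Proof of Lemma \ref{llap}}
The quantities $\bar w_\theta(\sigma)$ and $\E[w(\sigma)w(\sigma')]$ make sense for arbitrary signs on the half-edges. For given $\theta$, they depend only on $(\ell,m_1)$ and on $(\ell,\bm)$, respectively. All estimates below are uniform for $\theta$ near $1/\nu$.

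\subsection{Proof of (i) and (ii)}
For $\epsilon=\pm1$ let $a_\epsilon=(1,\sqrt\theta\,\epsilon)$. The proportion of half-edges with $(\sigma_h,\sigma'_h)=(\epsilon,\epsilon')$ is $\pi_{\epsilon\epsilon'}=(1+\epsilon m_1+\epsilon'm_2+\epsilon\epsilon'm_3)/4$. Apply \eqref{wick} with $r=4$ and the vectors $a_{\sigma_h}\otimes a_{\sigma'_h}$. The integrand has modulus $e^{\ell\Phi(\bm,t)}(1+|t|^2)^{-2}$, where
\[
\Phi(\bm,t)=\sum_{\epsilon,\epsilon'}\pi_{\epsilon\epsilon'}\log\big|1+\sqrt\theta\,\epsilon t_1+\sqrt\theta\,\epsilon't_2+\theta\epsilon\epsilon't_3\big|-\frac12\log(1+|t|^2).
\]
We have $\Phi(\bm,0)=0$. Near $(0,0)$ the integrand is positive and $\Phi$ is analytic, with quadratic part
\begin{equation}\label{quad}
\sqrt\theta\,(m_1t_1+m_2t_2)+\theta m_3t_3-\frac{1+\theta}2(t_1^2+t_2^2)-\frac{1+\theta^2}2t_3^2 .
\end{equation}
By Jensen's inequality and $\pi_{\epsilon\epsilon'}\leq(1+3|\bm|)/4$,
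\[
e^{2\Phi(\bm,t)}\leq(1+3|\bm|)\,\frac{1+\theta|t|^2}{1+|t|^2}.
\]
So for small $|\bm|$, the function $\Phi(\bm,\cdot)$ is at most $-c$ outside a fixed small ball. Inside that ball it is uniformly strictly concave. Laplace's method gives, uniformly for $|\bm|\leq\delta_0$,
\[
\E[w(\sigma)w(\sigma')]=\frac{1+O(|\bm|)+o(1)}{(1+\theta)\sqrt{1+\theta^2}}\,e^{\ell F_2(\bm)},\qquad F_2(\bm)=\max_t\Phi(\bm,t),
\]
and $F_2$ is analytic. The same argument with $r=2$ gives
\begin{equation}\label{one}
\bar w_\theta(\sigma)=\frac{1+O(|m_1|)+o(1)}{\sqrt{1+\theta}}\,e^{\ell F_1(m_1)},
\end{equation}
where $F_1\geq0$ is analytic and even, with $F_1(0)=0$.

The probability in (i) equals
\[
\frac{\prod(1+\theta\sigma_h\sigma_{h'})}{(\ell-1)(\ell-3)\cdots(\ell-2j+1)}\cdot\frac{\bar w'}{\bar w_\theta(\sigma)},
\]
where $\bar w'$ is the mean weight of a uniform matching of the other $\ell-2j$ half-edges. Removing $2j$ half-edges changes $\ell F_1(m_1)$ by $O(|m_1|+1/\ell)$. So the last ratio tends to $1$ by \eqref{one}, which proves (i).

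For (ii), put $\Delta(\bm)=F_2(\bm)-F_1(m_1)-F_1(m_2)$. With $y=(1,t)$, the critical point equation for $\Phi(\bm,\cdot)$ reads
\[
\sum_{\epsilon,\epsilon'}\pi_{\epsilon\epsilon'}\frac{a_\epsilon\otimes a_{\epsilon'}}{\langle a_\epsilon\otimes a_{\epsilon'},y\rangle}=\frac{y}{|y|^2}.
\]
Suppose that $m_3=m_1m_2$. Then $\pi$ is a product measure, so this equation is solved by the tensor product of the two solutions for $r=2$. The maximizer therefore has the form $(t_1,t_2,t_1t_2)$. It follows that $\Delta(\bm)=0$ and
\[
\partial_{m_3}\Delta(\bm)=\frac14\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\log\big[(1+\sqrt\theta\,\epsilon t_1)(1+\sqrt\theta\,\epsilon't_2)\big]=0 .
\]
By \eqref{quad}, $\partial^2_{m_3}\Delta(0)=\theta^2/(1+\theta^2)$. Taylor expansion in $m_3$ around $m_1m_2$ now gives, for all small $\bm$,
\[
\ell\Delta(\bm)=\Big(\frac{\theta^2}{2(1+\theta^2)}+O(|\bm|)\Big)Q^2,
\]
which proves (ii).

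\subsection{Proof of (iii)}
Put $\pi_h=\sigma_h\sigma'_h$. Give the half-edges independent uniform signs $\tilde\sigma_h$, and set $\tilde\sigma'_h=\pi_h\tilde\sigma_h$. For every fixed matching, the average of $w(\tilde\sigma)w(\tilde\sigma')$ over these signs is $\prod(1+\theta^2\pi_h\pi_{h'})$. All weights are positive, so
\[
\bar w_{\theta^2}(\sigma\sigma')\geq\Pr\big((\tilde\sigma,\tilde\sigma')\text{ has the same }\bm\text{ as }(\sigma,\sigma')\big)\ \E[w(\sigma)w(\sigma')].
\]
This event prescribes the sums of $\tilde\sigma_h$ over $\{\pi_h=1\}$ and $\{\pi_h=-1\}$. Their required values are $\ell(m_1\pm m_2)/2=o(n)$. A sum of at most $\ell$ uniform signs takes an attainable value $y$ with probability at least $e^{-|y|}/(\ell+1)$. So the event has probability $e^{-o(n)}$. By \eqref{one}, $\bar w_\theta(\sigma)$ and $\bar w_\theta(\sigma')$ are bounded below by a positive constant. This proves (iii). \qed

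\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and V. Limic. The entrance boundary of the multiplicative coalescent. \emph{Electron. J. Probab.} 3 (1998).

\bibitem{BCP} C. Bachas, C. de Calan and P. M. S. Petropoulos. Quenched random graphs. \emph{J. Phys. A} 27 (1994).

\bibitem{BRW} M. Borinsky, S. Ren and M. Wiesmann. An edge-bicolored graph approach to the Ising model on random regular graphs. arXiv:2607.07867.

\bibitem{C} V. H. Can. Critical behavior of the annealed Ising model on random regular graphs. \emph{J. Stat. Phys.} 169 (2017).

\bibitem{CGGH} V. H. Can, C. Giardin\`a, C. Giberti and R. van der Hofstad. Annealed Ising model on configuration models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022).

\bibitem{DM} A. Dembo and A. Montanari. Ising models on locally tree-like graphs. \emph{Ann. Appl. Probab.} 20 (2010).

\bibitem{DHLS} S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden and S. Sen. Heavy-tailed configuration models at criticality. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).

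\bibitem{DGGHP} S. Dommers, C. Giardin\`a, C. Giberti, R. van der Hofstad and M. L. Prioriello. Ising critical behavior of inhomogeneous Curie--Weiss models and annealed random graphs. \emph{Comm. Math. Phys.} 348 (2016).

\bibitem{DGH1} S. Dommers, C. Giardin\`a and R. van der Hofstad. Ising models on power-law random graphs. \emph{J. Stat. Phys.} 141 (2010).

\bibitem{DGH2} S. Dommers, C. Giardin\`a and R. van der Hofstad. Ising critical exponents on random trees and graphs. \emph{Comm. Math. Phys.} 328 (2014).

\bibitem{DGM} S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes. Ising model on networks with an arbitrary distribution of connections. \emph{Phys. Rev. E} 66 (2002).

\bibitem{EN} R. S. Ellis and C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978).

\bibitem{G} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

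\bibitem{J1} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995).

\bibitem{J2} S. Janson. Susceptibility of random graphs with given vertex degrees. \emph{J. Comb.} 1 (2010).

\bibitem{LVVZ} M. Leone, A. V\'azquez, A. Vespignani and R. Zecchina. Ferromagnetic ordering in graphs with arbitrary degree distribution. \emph{Eur. Phys. J. B} 28 (2002).

\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9 (1981).

\bibitem{LL} M. Luczak and T. \L uczak. The phase transition in the cluster-scaled model of a random graph. \emph{Random Structures Algorithms} 28 (2006).

\bibitem{PS} K.-I. Prodromidis and A. Sly. Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702.

\bibitem{RW} R. W. Robinson and N. C. Wormald. Almost all regular graphs are Hamiltonian. \emph{Random Structures Algorithms} 5 (1994).

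\end{thebibliography}
\end{document}
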